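\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PG}{\mathrm{PG}}

\title{Labels, parking functions, and the Klee--Samper conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Klee and Samper proposed a strengthening of Stanley's conjecture on the
$h$-vectors of matroids and proved it in rank at most four.  We show that an
order ideal of the kind they ask for must contain a matroid version of the
Pak--Stanley labels, and we deduce that their conjecture is false in every rank
at least five.  It also fails for a planar graph, and for every basis of the
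binary projective geometry of rank five.
\end{abstract}

\maketitle

In 1977, Stanley, \cite{stanley}, conjectured that the $h$-vector of a matroid
counts, degree by degree, the monomials of a pure order ideal.  Merino,
\cite{merino}, proved this for cographic matroids, where the exponent vectors
of the monomials may be taken to be $G$-parking functions.  Later cases include
cotransversal matroids, \cite{oh}, positroids, \cite{positroid}, and matroids
with a cycle system, \cite{cycle}.  The conjecture is open even for graphic
matroids; see \cite{relaxed} for a recent account.  Klee and Samper, \cite{KS},
proposed a stronger conjecture, which prescribes the variables of the order
ideal and assembles it from the ideals of smaller matroids.  They proved it in
rank at most four, thereby settling that case of Stanley's conjecture, and they
reduced it in rank $r$ to matroids with at most $2r$ elements.  The present
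paper shows that it is false from rank five on.
\medskip

\noindent{\bf Hereditary ideals.}
Fix a basis $B$ of a matroid $M$, and take one variable for each element outside
$B$.  Deleting some of these elements gives a smaller matroid with the same
basis.  Discarding the corresponding variables gives a smaller order ideal.  We
call an order ideal {\em hereditary} if each of these smaller ideals is pure and
realizes the $h$-vector of the corresponding smaller matroid
(Definition~\ref{def:hereditary}).  The Klee--Samper conjecture implies that
every pair $(M,B)$ has a hereditary ideal.
\medskip

\noindent{\bf Labels.}
Our labels resemble those in the work of Hopkins and Perkinson, \cite{HP}, on the
Pak--Stanley labeling of the $G$-semiorder arrangement.  They pass from an order
on the vertices of a graph to an orientation of its edges, and from there to a
label, the indegree sequence minus one.  Running the burning algorithm shows
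that these labels account for all parking functions.  In effect, each edge is
charged to one of its endpoints according to the order.  We do the same with the
fundamental circuits of a basis in place of the vertices: order the circuits,
and charge each element of $B$ to the first circuit that contains it.

The resulting exponent vectors are the greedy vertices of a polymatroid in the
sense of Edmonds, \cite{edmonds}, and related vectors are used to build order
ideals in \cite{oh} and \cite{cycle}.  For graphs, their connection with maximal
parking functions is due in this form to Benson, Chakrabarty, and Tetali,
\cite{BCT}.  We use the labels in the opposite direction.
Theorem~\ref{thm:forced} says that they are unavoidable, in that every
hereditary ideal contains all of them.  In the graphical setting, this leaves
the parking functions as the only hereditary ideal
(Corollary~\ref{cor:parking}).  For other matroids, the labels can use up the
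room that the remaining monomials need.
\medskip

\noindent{\bf Counterexamples.}
The {\bf main result} is Theorem~\ref{thm:main}: the Klee--Samper conjecture
holds in rank $r$ if and only if $r\leq4$.  The counterexample in rank five is a
binary matroid with eight elements.  Two natural repairs also fail.  One cannot
rescue the conjecture by choosing the basis well, since no basis of $\PG(4,2)$
has a hereditary ideal.  Nor can one restrict it to graphic matroids, since it
fails for a planar graph with sixteen edges (Theorem~\ref{thm:wheel}).  That
graph has the least possible corank for a regular example
(Theorem~\ref{thm:regular}).  We do not settle Stanley's conjecture itself.
\medskip

\noindent{\bf Organization.}
Section~\ref{section:example} works through the smallest of our counterexamples.
Section~\ref{section:structures} defines the structures attached to a matroid
with a basis and states the conjecture.  Section~\ref{section:relations} relates
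labels to hereditary ideals, and Section~\ref{section:counter} contains the main
theorems.  The conclusion isolates the part of the conjecture that fails and
poses two questions.

\section{Introductory example}\label{section:example}
Let $B=\{e_1,\dots,e_5\}$ be the standard basis of $\F_2^5$, and let $M$ be the
matroid formed by $B$ and the three vectors
\[
x=e_2+e_3+e_4+e_5,\qquad y=e_1+e_3+e_4+e_5,\qquad z=e_1+e_2+e_4+e_5.
\]
We use $x$, $y$, and $z$ as names for the variables, too.  Let us try to build a
hereditary ideal $\cO$, adding one variable at a time.

The only circuit in $B\cup\{x\}$ has five elements, so the $h$-polynomial of
this restriction is $1+t+t^2+t^3+t^4$.  Hence, $\cO$ contains $x^4$ but not
$x^5$, and likewise for $y$ and $z$.

The restriction to $B\cup\{x,y\}$ is the matroid of a graph made of three paths,
of lengths $2$, $2$, and $3$, with common endpoints.  It has $16$ bases, and its
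$h$-polynomial has degree five.  By purity, $x^4$ divides a monomial of degree
five in $x$ and $y$, which can only be $x^4y$.  In the same way, $\cO$ contains
$xy^4$.  These two monomials are the labels of the orders $(x,y)$ and $(y,x)$.
Together they already have $16$ divisors, so $\cO$ has no other monomials in $x$
and $y$.  In particular, $x^2y^2\notin\cO$.  By symmetry,
\begin{equation}\label{eq:squares}
x^2y^2,\quad x^2z^2,\quad y^2z^2\quad\text{are not in $\cO$.}
\end{equation}

The monomials involving all three variables are counted by the $h$-polynomial of
the contraction $M/\{x,y,z\}$ (Proposition~\ref{prop:support}).  This
contraction has rank two, with parallel classes $\{e_1,e_2,e_3\}$ and
$\{e_4,e_5\}$, so its $h$-polynomial is
\[
(1+2t)(1+t)=1+3t+2t^2.
\]
Thus, among the multiples of $xyz$ in $\cO$, three have degree four and two have
degree five.  The three of degree four must be
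\[
x^2yz,\qquad xy^2z,\qquad xyz^2.
\]
Each of them divides a monomial of degree five in $\cO$, and
by~\eqref{eq:squares}, no two of them divide the same one.  So we need three
multiples of $xyz$ in degree five, and we are allowed only two.  There is no
hereditary ideal.

\section{Structures associated with a basis}\label{section:structures}
From now on, $M$ is a matroid on a finite set $E$, with a fixed basis $B$, and
$V=E\setminus B$.  The {\em corank} of $M$ is $|V|$.  For $i\in V$, let
$A_i\subseteq B$ be the set for which $A_i\cup\{i\}$ is the fundamental circuit
of $i$.  For $J\subseteq V$, and for independent $I\subseteq V$, write
\[
A_J=\bigcup_{i\in J}A_i,\qquad M_J=M|(B\cup J),\qquad \Gamma_I=M_I/I.
\]
The coloops of $M_J$ are the elements of $B\setminus A_J$.  The matroid
$\Gamma_I$ has ground set $B$ and rank $|B|-|I|$.

\subsection{$h$-polynomials.}
The {\em $h$-polynomial} of a matroid $M$ of rank $r$ is
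\[
h(M)=\sum_{X\text{ independent}}t^{|X|}(1-t)^{r-|X|},
\]
and its list of coefficients is the {\em $h$-vector}.  We use the following
standard facts, \cite{bjorner}.  The value of $h(M)$ at $t=1$ is the number of
bases.  The $h$-polynomial is multiplicative on direct sums and is unchanged by
deleting a coloop.  Its degree is the rank minus the number of coloops, so that
\begin{equation}\label{eq:degree}
\deg h(M_J)=|A_J|.
\end{equation}
If $e$ is neither a loop nor a coloop, then $h(M)=h(M\setminus e)+t\,h(M/e)$.

Extending the defining sum to all subsets of $E$ would give $(1-t)^{r-|E|}$.
Hence, if every circuit has more than $k$ elements,
\begin{equation}\label{eq:girth}
h(M)\equiv(1-t)^{r-|E|}\pmod{t^{k+1}}.
\end{equation}
Sorting the independent sets of $M_J$ by their intersection with $J$ gives the
decomposition of Klee and Samper,
\begin{equation}\label{eq:decomposition}
h(M_J)=\sum_{I\subseteq J\text{ independent}}t^{|I|}\,h(\Gamma_I).
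\end{equation}

\begin{example}\label{ex:theta}
A circuit with $k$ elements has $h$-polynomial $[k]:=1+t+\dots+t^{k-1}$.  For
positive integers $a,b,c$, let $\Theta(a,b,c)$ be the matroid of the graph made
of three paths of these lengths with common endpoints.  It has $ab+ac+bc$ bases,
and
\[
(1-t)^2\,h(\Theta(a,b,c))=1-t^{a+b}-t^{a+c}-t^{b+c}+2t^{a+b+c}.
\]
In particular, its $h$-polynomial has leading coefficient $2$.
\end{example}

\subsection{Hereditary ideals.}
An {\em order ideal} is a finite, nonempty set of monomials closed under taking
divisors.  It is {\em pure} if its maximal elements all have the same degree.
The ideal {\em generated} by a set of monomials consists of their divisors.  The
{\em enumerator} of a set of monomials is $\sum_m t^{\deg m}$.

Our monomials are in the variables $x_i$ for $i\in V$.  The {\em support} of a
monomial is the set of $i$ for which $x_i$ divides it.  Given an order ideal
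$\cO$ and $J\subseteq V$, let $\cO_J$ be the set of monomials in $\cO$ with
support contained in $J$.

\begin{conj}[Klee--Samper, {\cite[Section~3]{KS}}]\label{conj:KS}
Fix $r$.  To each matroid $M$ of rank $r$, with a basis $B$ and a total order on
$V$, one can assign a pure order ideal $\cO(M)$ in the variables $x_i$,
$i\in V$, so that:
\begin{enumerate}
\item the support of every monomial in $\cO(M)$ is independent;
\item for independent $I\subseteq V$, the monomials in $\cO(M)$ with support $I$
  have enumerator $t^{|I|}h(\Gamma_I)$;
\item for independent $I\subseteq V$, we have $\cO(M)_I=\cO(M_I)$;
\item the assignment respects isomorphisms preserving the basis and the order.
\end{enumerate}
\end{conj}

\begin{definition}\label{def:hereditary}
An order ideal $\cO$ is {\em hereditary} for $(M,B)$ if, for every
$J\subseteq V$, the ideal $\cO_J$ is pure and has enumerator $h(M_J)$.
\end{definition}

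If Conjecture~\ref{conj:KS} holds in rank $r$, then each $\cO(M)$ is hereditary.
Indeed, by (1) and (3), both $\cO(M)_J$ and $\cO(M_J)$ are the union of the
ideals $\cO(M_I)$ over independent $I\subseteq J$.  So $\cO(M)_J$ is pure, and it
has the right enumerator by (2) and~\eqref{eq:decomposition}.

If $\cO$ is hereditary for $(M,B)$, then $\cO_J$ is hereditary for $(M_J,B)$.
Adding or deleting coloops has no effect on whether an ideal is hereditary.  We
use both remarks without further comment.

\begin{prop}\label{prop:support}
Let $\cO$ be hereditary, and let $I\subseteq V$ be independent.  The monomials in
$\cO$ with support $I$ have enumerator $t^{|I|}h(\Gamma_I)$.  Suppose, further,
that $\Gamma_I$ has no coloops.
\begin{enumerate}
\item Among the monomials in $\cO$ with support $I$, the number that are maximal
  under divisibility is the leading coefficient of $h(\Gamma_I)$, and these have
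  degree $|B|$.
\item If $\Gamma_I$ is a direct sum of circuits of sizes $k_1,\dots,k_{|I|}$,
  then there is one such maximal monomial, and its exponents are
  $k_1,\dots,k_{|I|}$ in some order.
\end{enumerate}
\end{prop}
\begin{proof}
The first claim follows from~\eqref{eq:decomposition} by M\"obius inversion.  An
element of $B\setminus A_I$ would be a coloop of $\Gamma_I$, so under the further
hypothesis, $A_I=B$.  By purity and~\eqref{eq:degree}, each monomial with support
$I$ divides a monomial of degree $|B|$ in $\cO_I$, which again has support $I$.
Since $t^{|I|}h(\Gamma_I)$ has degree $|B|$, this proves (1).

In (2), we have $h(\Gamma_I)=\prod_j[k_j]$, with leading coefficient $1$.  If the
maximal monomial is $\prod_{i\in I}x_i^{s_i}$, then counting its divisors with
support $I$ gives $\prod_i[s_i]=\prod_j[k_j]$, that is,
$\prod_i(1-t^{s_i})=\prod_j(1-t^{k_j})$.  Comparing the lowest nonconstant terms
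shows that $\min s_i=\min k_j$.  Cancel the common factor and repeat.
\end{proof}

\subsection{Labels.}
\begin{definition}\label{def:label}
The {\em label} of a sequence $\pi=(i_1,\dots,i_k)$ of distinct elements of $V$
is the monomial
\[
\lambda(\pi)=\prod_{j=1}^k x_{i_j}^{s_j},\qquad
s_j=\bigl|A_{i_j}\setminus(A_{i_1}\cup\dots\cup A_{i_{j-1}})\bigr|.
\]
Its degree is $|A_J|$, where $J=\{i_1,\dots,i_k\}$.
\end{definition}

\begin{example}\label{ex:graph}
Let $G$ be a loopless multigraph on the vertices $v_0,\dots,v_n$, and suppose
that for each $i\geq1$, we have chosen an edge $e_i$ joining $v_i$ to the sink,
$v_0$.  Let $M$ be the cographic matroid of $G$, and let $B$ consist of all edges
other than the $e_i$.  Identify $e_i$ with $i$.  Then $A_i$ is the set of edges
at $v_i$ other than $e_i$.

Given an ordering $\pi$ of $\{1,\dots,n\}$, direct the edges at $v_0$ away from
$v_0$, and direct every other edge toward its earlier endpoint.  The exponent of
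$x_i$ in $\lambda(\pi)$ is $\mathrm{indeg}(v_i)-1$.  Every acyclic orientation
with source $v_0$ arises in this way.  For simple $G$, these are therefore the
Pak--Stanley labels, in the sense of \cite{HP}, of the regions in which every
edge is oriented.
\end{example}

\section{Relations among the structures}\label{section:relations}
\subsection{The labels are forced.}
\begin{thm}\label{thm:forced}
A hereditary ideal contains every label.
\end{thm}
\begin{proof}
Let $\cO$ be hereditary, and use induction on the length of
$\pi=(i_1,\dots,i_k)$.  The empty sequence has label $1$.  For $k\geq1$, let
$\pi'=(i_1,\dots,i_{k-1})$, and let $J'$ and $J$ be the sets underlying $\pi'$
and $\pi$.  By induction, $\lambda(\pi')\in\cO_J$.  By purity
and~\eqref{eq:degree}, it divides some $m\in\cO_J$ of degree $|A_J|$.

Let $m'$ be obtained from $m$ by setting $x_{i_k}=1$.  Then $m'$ lies in
$\cO_{J'}$, so its degree is at most $|A_{J'}|$.  It is also a multiple of
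$\lambda(\pi')$, which has exactly that degree.  Hence, $m'=\lambda(\pi')$, and
the exponent of $x_{i_k}$ in $m$ is $|A_J|-|A_{J'}|$.  Thus, $m=\lambda(\pi)$.
\end{proof}

\subsection{Parking functions.}
Let $G$ be a connected multigraph with sink $v_0$.  A vector $c$ of nonnegative
integers indexed by the nonsink vertices is a {\em $G$-parking function}, or
{\em superstable configuration}, if every nonempty set $U$ of nonsink vertices
contains a vertex $v$ having more than $c_v$ edges to vertices outside $U$.  We
identify $c$ with the monomial having exponent vector $c$.  Two known results are
needed.  First, the $G$-parking functions form a pure order ideal whose
enumerator is the $h$-polynomial of the cographic matroid of $G$, \cite{merino}.
Second, the maximal $G$-parking functions are the vectors $\mathrm{indeg}-1$ of
the acyclic orientations whose only source is $v_0$, \cite{BCT}.

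\begin{cor}\label{cor:parking}
For $(M,B)$ as in Example~\ref{ex:graph}, the $G$-parking functions form a
hereditary ideal, and there is no other.  This ideal is generated by the labels.
\end{cor}
\begin{proof}
Let $\mathcal{P}$ be the ideal of $G$-parking functions.  By the second result
above and Example~\ref{ex:graph}, it is generated by the labels.  Given $J$, form
$G_J$ by contracting the edges $e_i$ with $i\notin J$ and discarding loops.  Up
to coloops, $M_J$ is the cographic matroid of $G_J$.  For a vector $c$ supported
on $J$, the parking condition is automatic for any set $U$ containing some $v_i$
with $i\notin J$, because of the edge $e_i$.  So $\mathcal{P}_J$ is the ideal of
$G_J$-parking functions, and $\mathcal{P}$ is hereditary by the first result.
Any hereditary ideal contains $\mathcal{P}$ by Theorem~\ref{thm:forced} and has
the same cardinality.
\end{proof}

If $M$ is binary, then its dual is represented over $\F_2$ by the matrix with
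rows indexed by $V$ in which the column of $i\in V$ is the $i$-th unit vector and
the column of $e\in B$ is the indicator vector of $\{i:e\in A_i\}$.  Suppose that
each element of $B$ lies in at most two of the $A_i$.  After deleting the zero
columns, which are the coloops of $M$, this is the incidence matrix of a
multigraph with the row of one vertex removed.  We are then in the situation of
Example~\ref{ex:graph}.  This always happens in corank two.

\begin{cor}\label{cor:pair}
Let $M$ be binary, let $\cO$ be hereditary, and let $i,j\in V$ be distinct.  Then
$\cO_{\{i,j\}}$ is generated by $\lambda(i,j)$ and $\lambda(j,i)$.  In
particular,
\[
x_i^{\,|A_i\setminus A_j|+1}\;x_j^{\,|A_j\setminus A_i|+1}\notin\cO.
\]
\end{cor}
\begin{proof}
Apply Corollary~\ref{cor:parking} to $M_{\{i,j\}}$.  The exponent of $x_j$ in
$\lambda(i,j)$ is $|A_j\setminus A_i|$, and the exponent of $x_i$ in
$\lambda(j,i)$ is $|A_i\setminus A_j|$, so the displayed monomial divides
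neither.
\end{proof}

\subsection{Private elements.}
Call $e\in B$ {\em private} if it lies in exactly one of the sets $A_i$.

\begin{lemma}\label{lemma:private}
Let $e$ be private.  Then $(M,B)$ has a hereditary ideal if and only if
$(M/e,B\setminus e)$ does.
\end{lemma}
\begin{proof}
Say $e\in A_i$, and let $M'=M/e$.  If $i\notin J$, then $e$ is a coloop of $M_J$,
so $h(M_J)=h(M'_J)$.  If $i\in J$, then $\{e,i\}$ is a cocircuit of $M_J$, so $i$
is a coloop of $M_J\setminus e$.  Deletion and contraction of $e$ then give
\begin{equation}\label{eq:private}
h(M_J)=h(M_{J\setminus i})+t\,h(M'_J).
\end{equation}

($\Rightarrow$) Let $\cO$ be hereditary for $M$, and put
$\cO'=\{m:x_im\in\cO\}$.  Suppose $i\notin J$.  Each $m\in\cO_J$ divides a
monomial of degree $|A_{J\cup i}|>|A_J|$ in $\cO_{J\cup i}$, and that monomial
must involve $x_i$.  Hence, $\cO'_J=\cO_J$, as required.  Suppose $i\in J$.  Then
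$\cO'_J$ is pure because $\cO_J$ is.  Since $\cO_J$ is the disjoint union of
$\cO_{J\setminus i}$ and $x_i\cO'_J$, the enumerator of $\cO'_J$ is $h(M'_J)$
by~\eqref{eq:private}.

($\Leftarrow$) Let $\cO'$ be hereditary for $M'$, and let $\cO$ be the order
ideal $\cO'_{V\setminus i}\cup x_i\cO'$.  If $i\notin J$, then $\cO_J=\cO'_J$.
If $i\in J$, then $\cO_J$ is generated by $x_i\cO'_J$, so it is pure, and its
enumerator is $h(M_J)$ by~\eqref{eq:private}.
\end{proof}

\section{Counterexamples}\label{section:counter}
Given distinct $x,y,z\in V$, we write $x$, $y$, and $z$ also for their variables,
and we set
\begin{align*}
a&=|(A_y\cap A_z)\setminus A_x|, & b&=|(A_x\cap A_z)\setminus A_y|,\\
c&=|(A_x\cap A_y)\setminus A_z|, & q&=|A_x\cap A_y\cap A_z|.
\end{align*}

\subsection{Binary matroids.}
The argument of Section~\ref{section:example} extends as follows.

\begin{prop}\label{prop:fano}
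Let $M$ be binary.  If there are $x,y,z\in V$ for which
\[
\max(a,b,c)<\min(q,\ a+b,\ a+c,\ b+c),
\]
then $(M,B)$ has no hereditary ideal.
\end{prop}
\begin{proof}
Passing to a restriction, we may assume that $V=\{x,y,z\}$.  By
Lemma~\ref{lemma:private}, we may also assume that there are no private elements
and no coloops.  These reductions do not change $a,b,c,q$, all of which are
positive by the hypothesis.  Let $k=\max(a,b,c)$, and suppose that $\cO$ is
hereditary.

In the matrix representing the dual of $M$, the columns indexed by $B$ are
$(0,1,1)$, $(1,0,1)$, $(1,1,0)$, and $(1,1,1)$, with multiplicities $a$, $b$,
$c$, and $q$.  They span $\F_2^3$, so $V$ is independent in $M$, and they
represent the dual of $\Gamma_V$.  The first three vectors sum to zero, and the
fourth lies outside their span.  Hence, $\Gamma_V$ is the direct sum of
$\Theta(a,b,c)$ and a circuit of size $q$.  By Example~\ref{ex:theta} and
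Proposition~\ref{prop:support}, exactly two of the monomials with support $V$ are
maximal.

The circuits of $\Gamma_V$ have sizes $q$, $a+b$, $a+c$, and $b+c$, all greater
than $k$.  By~\eqref{eq:girth}, the coefficient of $t^k$ in $h(\Gamma_V)$ is
$\binom{k+2}{2}$, the number of all monomials of degree $k$ in three variables.
So $\cO$ contains every multiple of $xyz$ of degree $k+3$, including
\[
x^{k+1}yz,\qquad xy^{k+1}z,\qquad xyz^{k+1}.
\]
On the other hand, $|A_x\setminus A_y|=b\leq k$ and $|A_y\setminus A_x|=a\leq k$,
so $x^{k+1}y^{k+1}\notin\cO$ by Corollary~\ref{cor:pair}.  The same holds for the
other two pairs of variables.  Thus, no two of the three displayed monomials have
a common multiple in $\cO$, and at least three of the monomials with support $V$
are maximal.  This is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Conjecture~\ref{conj:KS} holds in rank $r$ if and only if $r\leq4$.  For each
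$r\geq5$, there is a binary matroid of rank $r$ with $r+3$ elements and a basis
having no hereditary ideal.  Moreover, no basis of the projective geometry
$\PG(r-1,2)$ has a hereditary ideal.
\end{thm}
\begin{proof}
The case $r\leq4$ is the theorem of Klee and Samper, \cite{KS}.  Let $r\geq5$,
and let $B=\{e_1,\dots,e_r\}$ be any basis of $\F_2^r$.  Put $s=e_1+\dots+e_r$,
and
\[
x=s+e_1,\qquad y=s+e_2,\qquad z=s+e_3.
\]
Then $a=b=c=1$ and $q=r-3\geq2$.  Proposition~\ref{prop:fano} applies both to the
matroid on $B\cup\{x,y,z\}$ and to $\PG(r-1,2)$ with the basis $B$.
\end{proof}

\subsection{Graphic matroids.}
Let $P$ be a path with twelve edges.  Mark vertices $u_0,u_1,u_2,u_3,u_4$ along
it, at distances $0,3,8,10,12$ from one end.  Let $W$ be the graph obtained by
adding the four edges
\[
x=u_0u_2,\qquad y=u_0u_3,\qquad z=u_1u_4,\qquad w=u_0u_4.
\]
It is a subdivision of the wheel with four spokes, with hub $u_0$, and it is
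drawn in Figure~\ref{fig:wheel}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.75]
\draw[thick] (0,0)--(12,0);
\foreach \i in {0,...,12} \fill (\i,0) circle (2pt);
\foreach \i in {0,3,8,10,12} \fill (\i,0) circle (3.5pt);
\node[below] at (0,-0.1) {$u_0$};
\node[below left] at (3.1,-0.1) {$u_1$};
\node[below] at (8,-0.1) {$u_2$};
\node[below] at (10,-0.1) {$u_3$};
\node[below right] at (11.9,-0.1) {$u_4$};
\draw (0,0) to[bend left=25] node[below] {$x$} (8,0);
\draw (0,0) to[bend left=40] node[below] {$y$} (10,0);
\draw (0,0) to[bend left=55] node[below] {$w$} (12,0);
\draw (3,0) to[bend right=35] node[below] {$z$} (12,0);
\end{tikzpicture}
\caption{The planar graph $W$.  The basis is the horizontal path.}
\label{fig:wheel}
\end{figure}

\begin{thm}\label{thm:wheel}
Let $M$ be the cycle matroid of $W$, and let $B$ be the set of edges of $P$.
Then $(M,B)$ has no hereditary ideal.
\end{thm}
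\begin{proof}
Suppose that $\cO$ is hereditary.  The set $A_i$ is the part of $P$ between the
endpoints of the edge $i$.  Applying Corollary~\ref{cor:pair} to the pairs
$\{x,y\}$, $\{y,w\}$, $\{z,w\}$, and $\{x,z\}$ shows that
\begin{equation}\label{eq:forbidden}
xy^3,\quad yw^3,\quad zw^4,\quad x^4z^5\quad\text{are not in $\cO$.}
\end{equation}
The four added edges form a tree, so every $I\subseteq V$ is independent, and
$\Gamma_I$ is the matroid of the graph obtained from $P$ by identifying the two
endpoints of each edge in $I$.  We apply Proposition~\ref{prop:support} three
times.
\medskip

\noindent{\bf The support $\{x,z,w\}$.}
Here $u_0$, $u_1$, $u_2$, and $u_4$ are identified, so $\Gamma_I$ is a direct sum
of circuits of sizes $3$, $5$, and $4$.  These are the exponents of the unique
maximal monomial with this support.  Since $zw^4\notin\cO$, the exponent of $w$
is $3$.  Since $x^4z^5\notin\cO$, the monomial is $x^5z^4w^3$.  It follows that
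\begin{equation}\label{eq:xzw}
xz^5w\notin\cO.
\end{equation}

\noindent{\bf The support $\{x,y,z,w\}$.}
Now all five marked vertices are identified, and the circuits have sizes $3$,
$5$, $2$, and $2$.  By~\eqref{eq:forbidden}, the exponents of $y$ and $w$ in the
maximal monomial are both $2$.  So it is either $x^3y^2z^5w^2$ or
$x^5y^2z^3w^2$, and~\eqref{eq:xzw} rules out the first.  Hence,
\begin{equation}\label{eq:xyz}
x^5y^2z^3\in\cO.
\end{equation}

\noindent{\bf The support $\{x,y,z\}$.}
This time $u_0$, $u_2$, and $u_3$ are identified, and so are $u_1$ and $u_4$.
Thus, $\Gamma_I$ is the direct sum of $\Theta(3,5,2)$ and a circuit of size $2$.
By Example~\ref{ex:theta}, the number of monomials in $\cO$ with this support is
\[
2\,(3\cdot5+3\cdot2+5\cdot2)=62,
\]
and exactly two of them are maximal, each of degree $12$.

By Theorem~\ref{thm:forced}, one of the two is the label
$\lambda(x,y,z)=x^8y^2z^2$.  The monomial in~\eqref{eq:xyz} does not divide this
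label, so it divides the other maximal monomial.  By~\eqref{eq:forbidden}, that
one has exponent at most $2$ in $y$ and at most $4$ in $z$.  It is therefore
$x^7y^2z^3$ or $x^6y^2z^4$.  The label has $32$ divisors with support
$\{x,y,z\}$, and the second monomial contributes a further $14$ or $24$,
respectively.  The total is at most $56$, rather than $62$, a contradiction.
\end{proof}

\begin{cor}
A Hamiltonian path in the complete graph $K_n$, with $n\geq13$, has no hereditary
ideal.  For any finite field $\F$ and any $r\geq12$, no basis of $\PG(r-1,\F)$
has a hereditary ideal.
\end{cor}
\begin{proof}
In each case, some restriction $M_J$ is the matroid of Theorem~\ref{thm:wheel},
with its basis, together with coloops.  For $K_n$, take the four edges determined
by the first thirteen vertices of the path.  For the projective geometry, a
graphic matroid has a representation over $\F$ in which a given basis consists of
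unit vectors, and we may use any twelve elements of $B$ as these vectors.
\end{proof}

\subsection{Small corank.}
By Corollary~\ref{cor:parking}, every basis of a binary matroid of corank at most
two has a hereditary ideal.  So the corank in Theorem~\ref{thm:main} cannot be
lowered for binary matroids.  The next result shows that the corank in
Theorem~\ref{thm:wheel} cannot be lowered for regular ones.

\begin{thm}\label{thm:regular}
Every basis of a regular matroid of corank at most three has a hereditary ideal.
\end{thm}
\begin{proof}
We may assume that $V=\{x,y,z\}$ and, by Lemma~\ref{lemma:private}, that there
are no private elements and no coloops.  If $q=0$, then
Corollary~\ref{cor:parking} applies.  Suppose $q>0$.  If $a$, $b$, and $c$ were
all positive, the dual matroid would contain the Fano plane, which is not
regular.  By symmetry, we may therefore assume that $b=0$ and $c\leq a$.

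The hereditary ideals of the three restrictions of corank two are generated by
their labels:
\[
\begin{array}{cll}
\{x,y\}:&x^{c+q}y^a,&y^{a+c+q},\\[2pt]
\{x,z\}:&x^{c+q}z^a,&x^cz^{a+q},\\[2pt]
\{y,z\}:&y^{a+c+q},&y^cz^{a+q}.
\end{array}
\]
Let $\cO$ be generated by these monomials together with $x^qy^cz^a$.  All the
generators have degree $a+c+q$, so $\cO$ is pure.  The three listed ideals agree
on the powers of each single variable.  Since $c\leq a$, each of $x^qy^c$,
$x^qz^a$, and $y^cz^a$ lies in the listed ideal for its pair of variables.
Hence, the restrictions of $\cO$ to two variables are the listed ideals.

By~\eqref{eq:decomposition}, it only remains to count the monomials with support
$V$.  If $c=0$, there are none, and $V$ is dependent.  If $c>0$, their enumerator
is $t^3[q][c][a]$, while $V$ is independent and $\Gamma_V$ is a direct sum of
circuits of sizes $q$, $c$, and $a$.  In both cases, $\cO$ has enumerator $h(M)$.
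\end{proof}

\section{Conclusion}
The matroids of Section~\ref{section:example} and Theorem~\ref{thm:wheel} both
satisfy Stanley's conjecture.  The second is cographic, since $W$ is planar, so
Merino's theorem applies.  The first has $h$-vector $(1,3,6,10,12,8)$, which is
realized by the pure order ideal generated by
\[
x^4y,\quad x^3y^2,\quad y^4z,\quad y^3z^2,\quad z^4x,\quad z^3x^2,\quad
x^2y^2z,\quad xy^2z^2.
\]
This ideal even has the number of monomials of each degree and support that
Conjecture~\ref{conj:KS} prescribes.  It omits the label $xy^4$, however, and its
restriction to $x$ and $y$ is not pure.  What fails in this example is precisely
the requirement that purity survive restriction.

This suggests asking whether every matroid with a basis has a pure order ideal
satisfying just conditions (1) and (2) of Conjecture~\ref{conj:KS}.  That would
still imply Stanley's conjecture.  For graphs, there is a second possibility.
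Theorem~\ref{thm:wheel} concerns one spanning tree, and we do not know a graphic
analogue of $\PG(4,2)$, in which every basis fails.  If every connected graph has
some spanning tree with a hereditary ideal, then Stanley's conjecture holds for
graphic matroids.

\end{document}
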